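# Spinning ambitwistors and the Yang–Mills and Einstein equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambitwistor space encodes gauge fields and conformal structures in any dimension, but imposes no field equations on them. We show how to recover the full non-linear equations in every dimension $d\geq5$, without supersymmetry or quantization, by giving each null geodesic a nilpotent classical spin. On an arbitrary curved background, a gauge field solves the Yang–Mills equations if and only if its ambitwistor bundle extends to a certain second-order thickening. The Einstein metrics in a conformal class, up to constant rescaling, are in one-to-one correspondence with third-order Poisson thickenings. Any cosmological constant is allowed, and no condition is placed on the Weyl tensor.

## 0 Introduction

The Ward correspondence turns a non-linear field equation into holomorphic geometry, but only for self-dual fields in four dimensions. Adamo's lectures [1] explain how the space $\mathbb{PA}$ of complex null geodesics escapes both restrictions. They also explain the price: the fields encoded by $\mathbb{PA}$ are off-shell.

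In four dimensions the remedy is to thicken $\mathbb{PA}$. Witten and Isenberg–Yasskin–Green showed that the Yang–Mills equations are the condition for a bundle to extend to the third formal neighbourhood of $\mathbb{PA}\subset\mathbb{CP}^3\times\mathbb{CP}^3$ [2], and LeBrun studied curved versions [3]. For gravity, Baston–Mason and LeBrun used higher thickenings to impose the vanishing of the Bach and Eastwood–Dighton tensors [4]. This gives the conformal Einstein equations when the Weyl tensor is algebraically general. LeBrun also described Einstein scales as sections of a rank-two bundle built from a space-time differential operator [5].

In higher dimensions, the known approaches use supersymmetry [6] or quantum consistency, either of an ambitwistor string [7] or of a spinning worldline [8]. To my knowledge, there has been no classical bosonic counterpart of [2] or [4] for $d\geq5$.

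This paper supplies both. The clue is that the normal coordinate $Z\cdot W$ in four dimensions is the helicity of a massless particle. In $d$ dimensions, helicity becomes a spin $s\in\mathfrak{so}(d-2)$, so we thicken $\mathbb{PA}$ in those directions. We will prove:

- **Yang–Mills (Theorem 1).** For any metric, the bundle of a connection $D$ extends to a second-order thickening $\mathbb{PA}^{\rm YM}$ if and only if $D^aF_{ab}=0$. For $d\geq6$ the extension is unique.
- **Gravity (Theorem 2).** Third-order spinning thickenings, whose definition uses only conformally invariant data, correspond bijectively to Einstein metrics in the conformal class modulo constant rescalings.

We will also see that for $d\geq 5$ no neighbourhood of the hypersurface $P^2=0$ can impose a gauge field equation, so new normal directions are necessary.

Several tools are borrowed. The symplectic potential of a spinning particle goes back to Souriau [9]. Its spin-dependent position shifts in the massless case, and their breaking by a background field, are discussed in [10]. We use the coisotropic embedding and deformation methods of [11], and the idea of encoding gravity in thickenings comes from [4]. The couplings $F(s)$ and $R(s,s)$ below are familiar from worldline models, and our truncation of the spin is a classical analogue of the restricted Fock spaces in [8].

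Everything is holomorphic and local in space-time. The exercises are consistency checks, and no proof depends on them.

## 1 Ambitwistor Basics

We first put the Penrose transform into a form in which obstructions can be computed by hand. We then introduce the spin variables.

### 1.1 Null frames

Let $(\mathcal M,g)$ be a complexified space-time of dimension $d\geq5$, and set $m=d-2$. We assume that $\mathcal M$ is Stein and contractible, that its null geodesics are contractible, and that they form a Hausdorff manifold $\mathbb{PA}$ onto which the space of null directions submerses. A small geodesically convex coordinate ball will do (cf. [12]).

Write $\mathbb A$ for the symplectic manifold of scaled null geodesics, and $Q_x\subset\mathbb{PA}$ for the $m$-dimensional quadric of geodesics through $x$. *Weight* means homogeneity in the momentum $P$, and $\mathcal V(k)$ denotes the twist of a bundle $\mathcal V$ by weight $k$.

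Let $\mathfrak F$ be the bundle of oriented frames $(P,n,e_1,\dots,e_m)$ whose only non-zero inner products are $P\cdot n=1$ and $e_i\cdot e_j=\delta_{ij}$. The Levi-Civita connection defines a coframe on $\mathfrak F$ by
$$
dx=\alpha P+\theta n+\theta^ie_i,\qquad \nabla P=\beta P+\pi_ie_i,\qquad \nabla e_i=\nu_iP-\pi_in+\omega_{ij}e_j .
$$
Here $\theta=P\cdot dx$ is the contact form. With $R(X,Y,Z,W)=g(R(X,Y)Z,W)$, the structure equations we need are
$$
\begin{aligned}
d\theta&=\beta\wedge\theta+\pi_i\wedge\theta^i,\qquad d\alpha=-\beta\wedge\alpha-\nu_i\wedge\theta^i,\\
d\nu_i&=\nu_i\wedge\beta+\omega_{ij}\wedge\nu_j+R(\cdot,\cdot,e_i,n),\\
d\omega_{ij}&=\nu_i\wedge\pi_j+\pi_i\wedge\nu_j+\omega_{ik}\wedge\omega_{kj}+R(\cdot,\cdot,e_i,e_j).
\end{aligned}\tag{1.1}
$$
Denote the vector fields dual to $\alpha,\theta,\theta^i,\nu_i,\beta,\pi_i$ by $\nabla_P,\nabla_n,\nabla_i,N_i,\partial_\beta,\partial_{\pi_i}$. We identify $u\in\mathbb C^m$ with $u^ie_i$. Then $N_u=u^iN_i$ is the null rotation
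$$
N_uP=0,\qquad N_ue_i=u_iP,\qquad N_un=-u.\tag{1.2}
$$

The group $G_0=\mathrm{SO}(m)\times\mathbb C^*$ rotates the $e_i$ and scales $P$ and $n$ oppositely. The fields $\nabla_P$ and $N_u$ commute. They define a foliation of $\mathfrak F/G_0$ with contractible leaves and leaf space $\mathbb{PA}$.

The *screen bundle* $\Sigma=P^\perp/P$ descends to $\mathbb{PA}$ by parallel transport, and is conformally invariant as an $\mathrm{SO}(m)$ bundle. We use the same symbol for a representation of $\mathrm{SO}(m)$ and its associated bundle.

A bundle with connection $(\mathcal E,D)$ on $\mathcal M$ likewise gives a bundle $E\to\mathbb{PA}$, trivial on each $Q_x$. Conversely, any such $E$ pulls back to a bundle coming from $\mathcal M$, with a connection along $\nabla_P$. Its connection coefficient has weight one and is holomorphic on $Q_x$, so it equals $P^aA_a(x)$. This is the off-shell correspondence of [2].

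### 1.2 The Penrose transform

Buchdahl's theorem [13] says that, under a surjective holomorphic submersion with contractible fibres, a vector bundle and its inverse image sheaf have the same cohomology. The space $\mathfrak F/G_0\cong\mathcal M\times \mathrm{SO}(d)/G_0$ is Stein, so $H^q(\mathbb{PA},\mathcal V)$ is computed by holomorphic forms along the leaves. The same holds over any Stein open subset of $\mathbb{PA}$, because its preimage is Stein.

Using the label $0$ for the direction $\nabla_P$, the differential is
$$
(\delta\lambda)_u=N_u\lambda,\quad(\delta\lambda)_0=\nabla_P\lambda,\qquad
(\delta c)_{uv}=N_uc_v-N_vc_u,\quad(\delta c)_{u0}=N_uc_0-\nabla_Pc_u .
$$
The $N_u$ alone compute the bundles $\mathcal H^q(\mathcal V)$ on $\mathcal M$ with fibres $H^q(Q_x,\mathcal V)$. Separating the components that carry a label $0$ gives the long exact sequence
$$
\cdots\to\Gamma\mathcal H^{q-1}(\mathcal V(1))\to H^q(\mathbb{PA},\mathcal V)\to\Gamma\mathcal H^q(\mathcal V)\xrightarrow{\nabla_P}\Gamma\mathcal H^q(\mathcal V(1))\to\cdots\tag{1.3}
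$$
Twisting by $\operatorname{End}E$ tensors every $\mathcal H^q$ with $\operatorname{End}\mathcal E$.

Let $[a,b]$ be the $\mathrm{SO}(m)$ representation with highest weight $(a,b,0,\dots)$, and $[a]=[a,0]$. Bott's theorem [14] gives the following irreducible $\mathrm{SO}(d)$ representations for the bundle $[a,b](k)$:

- $\mathcal H^0=(k,a,b)$ if $k\geq a$.
- $\mathcal H^1=(a-1,k+1,b)$ if $|b|\leq k+1\leq a-1$.
- At $k=-2$, $\mathcal H^2=(a-1,|b|-1)$ if $d\geq6$ and $b\neq0$, and $\mathcal H^2=(a-1,0)$ if $d=5$ and $a\geq1$.

Each of these groups vanishes when its condition fails.

#### *A test for exactness*

Suppose that a cochain for the $N_u$ is linear in the frame components of a tensor $w$ at $x$. By the Peter–Weyl theorem, each $\mathrm{SO}(d)$-isotypic part of the complex is a direct summand, so we may treat these parts separately. The part belonging to an irreducible representation is that representation tensored with a finite-dimensional complex.

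Hence, for $w\neq0$ in an irreducible representation, *the cochain is exact only if it has a $G_0$-covariant primitive linear in the frame components of $w$*. We call this the linearity test.

For example, let $T_{ij}$ be the trace-free symmetric matrix whose entries span $[2]$. For a covector $\xi$ and a 2-form $B$, the cochains
$$
u\mapsto\xi(Tu),\qquad u\mapsto B(P,Tu)\tag{1.4}
$$
are closed by (1.2). Neither $\xi$ nor $B$ has a frame component of type $[2]$, so these cochains are exact only when $\xi=0$ and $B=0$ respectively.

### 1.3 Nilpotent spin

Let $s_{ij}=-s_{ji}$ be variables of weight one, subject to $s\wedge s=0$. For a 2-form $F$, write
$$
(su)_i=s_{ij}u_j,\qquad s(u,v)=u\cdot sv,\qquad F(s)=\tfrac12s_{ij}F(e_i,e_j),\qquad|s|^2=\tfrac12s_{ij}s_{ij}.
$$
We use the same notation on either index pair of the Riemann tensor, and $s^2$ is the matrix square. Two identities will be used repeatedly:
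$$
F(su,sv)=s(u,v)F(s),\qquad N_uF(s)=F(su,P).\tag{1.5}
$$
The first is checked on $s=a\wedge b$, and the second follows from (1.2).

Polynomials of degree $k$ in $s$ form the $\mathrm{GL}(m)$ representation with two rows of length $k$. Under $\mathrm{SO}(m)$, degrees one, two and three decompose as
$$
[1,1],\qquad[2,2]\oplus[2]\oplus[0],\qquad[3,3]\oplus[3,1]\oplus[1,1].
$$
The trace-free summand $[k,k]$, for $k\geq2$, is spanned by $s(a,b)^k$ with $a,b$ spanning a totally null plane. The other summands consist of the polynomials in which two factors of $s$ are contracted. For $m=4$, both signs of the second entry are included. For $m=3$, the summands $[2,2]$ and $[3,3]$ are absent, and $[a,1]$ means $[a]$.

We define three finite-dimensional graded rings,
$$
\mathcal S^{\rm YM}=\mathbb C\oplus S_1\oplus S_2^{\rm YM},\qquad
\mathcal S^{(2)}=\mathbb C\oplus S_1\oplus S_2,\qquad
\mathcal S^{(3)}=\mathbb C\oplus S_1\oplus S_2\oplus S_3 .
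$$
Here $S_1$ and $S_2$ contain all polynomials of their degree, while
$$
S_2^{\rm YM}=[2]\oplus[0],\qquad S_3=[3,1]\oplus[1,1]
$$
are the quotients by the trace-free summand. The relations are $\mathrm{SO}(m)$-invariant, so each ring inherits the Lie–Poisson bracket of $\mathfrak{so}(m)$.

Why these quotients? The heuristic comes from the exponential form of spinning three-point couplings [15]. It suggests dressing a spin-$h$ plane wave as $(\epsilon\cdot P)^h\exp(i\,s(k,\epsilon)/\epsilon\cdot P)$. The first spurious pole has coefficient $s(k,\epsilon)^{h+1}$, which is trace-free when $k^2=k\cdot\epsilon=\epsilon^2=0$.

With $V=T^*\mathcal M$, Bott's theorem gives the following table. Blank entries will not be needed.

| Bundle | $\mathcal H^0$ | $\mathcal H^1$ | $\mathcal H^2$ |
|---|---|---|---|
| $S_1(-1)$ | $0$ | $0$ ($\mathbb C$ if $d=5$) | |
| $S_1$ | $0$ | $0$ | |
| $S_2^{\rm YM}(-2)$ | $0$ | $0$ | |
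| $S_2^{\rm YM}(-1)$ or $S_2(-1)$ | $0$ | $V$ | |
| $S_2$ | $\mathbb C$ | | |
| $S_3(-2)$ | $0$ | $0$ | $\mathrm{Sym}^2_0V\oplus\mathbb C$ (twice if $d=6$) |
| $S_3(-1)$ | $0$ | $0$ ($\mathrm{Sym}^2_0V\oplus\mathbb C$ if $d=5$) | |

The entry $V$ is represented by the first cochain in (1.4).

#### Exercise: *position shifts*

In flat space, show that $[N_u+\nabla_{su},N_v+\nabla_{sv}]=2s(u,v)\nabla_P$. A change of reference vector $n$ can therefore be consistently accompanied by a spin-dependent shift of position.

## 2 Spinning Ambitwistor Space

We now define thickenings intrinsically and show that they have no local invariants. We then construct examples by Hamiltonian reduction.

### 2.1 Poisson thickenings

Let $\mathcal S$ be one of our three rings. A **spinning thickening of type $\mathcal S$** is a complex space with reduction $\mathbb A$ and nilpotent ideal $I$, equipped with:

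1. a $\mathbb C^*$ action extending the one on $\mathbb A$;
2. a Poisson bracket of weight $-1$, for which $I$ is a Poisson ideal and which induces the symplectic bracket on $\mathbb A$;
3. an equivariant identification of $\bigoplus_kI^k/I^{k+1}$ with the bundle of Lie–Poisson algebras $\mathcal S$ associated to $\Sigma$.

Isomorphisms must respect all three. The weight-zero functions define a thickening of $\mathbb{PA}$ with graded pieces $S_k(-k)$. Only the conformal class of $g$ enters this definition.

#### *Local normal form*

We claim that, locally over $\mathbb{PA}$, every such thickening is the product $\mathcal O_{\mathbb A}\otimes\mathcal S$. This is a homogeneous, nilpotent version of Weinstein's splitting theorem [16].

Choose homogeneous Darboux coordinates $z$ on $\mathbb A$ and a frame of $\Sigma$, and take homogeneous lifts of $z$ and $s$. By the Jacobi identity, $\{z,s\}$ modulo $I^2$ defines a derivation of $\mathfrak{so}(m)$ at each point. This algebra is semisimple, so the derivation is inner, and a shift of $z$ linear in $s$ removes it. The Jacobi identity then makes the linear term of $\{z,z'\}$ central in $\mathfrak{so}(m)$, hence zero. All brackets now have their product values modulo $I^2$.

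Suppose this holds modulo $I^k$, with $k\geq2$. Using the symplectic form to turn multivectors into forms, the errors of order $k$ form a 2-cocycle in the de Rham–Chevalley–Eilenberg complex
$$
\Omega^\bullet_{\mathbb A}\otimes\Lambda^\bullet\mathfrak{so}(m)^*\otimes S_k,\tag{2.1}
$$
where the forms have weight $1-k$. Changing the lifts by elements of $I^k$ adds an arbitrary coboundary. Contraction with the Euler field anticommutes with the differential to give $1-k\neq0$. The complex is therefore acyclic, and the errors can be removed order by order.

The lifts now present the thickening as a quotient of $\mathcal O_{\mathbb A}[s]$ by a Poisson ideal. This ideal is stable under every $\partial/\partial z$, so it is generated by polynomials in $s$ alone. It is graded because of the $\mathbb C^*$ action, and condition 3 identifies it with the ideal defining $\mathcal S$. This proves the claim.

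The same complex describes automorphisms. If $k\geq2$ is the top degree, an automorphism equal to the identity modulo $I^k$ is a 1-cocycle in (2.1). It therefore has the form
$$
1+\{\lambda,\cdot\},\qquad\lambda\in S_k(1-k),\tag{2.2}
$$
for a unique $\lambda$. Every automorphism is the identity modulo $I^2$, since a shift of $z$ linear in $s$ must commute with $s$. Local automorphisms of a second-order thickening lift to third order as $\exp\{\lambda,\cdot\}$.

The usual Čech gluing argument now gives:

**Lemma.** *Thickenings of type $\mathcal S^{(2)}$, if any exist, are classified by a torsor over $H^1(\mathbb{PA},S_2(-1))$. The obstruction to extending one to type $\mathcal S^{(3)}$ lies in $H^2(\mathbb{PA},S_3(-2))$. When it vanishes, the extensions form a torsor over $H^1(\mathbb{PA},S_3(-2))$.*

The last group is zero by (1.3) and the table, so third-order extensions are unique.

### 2.2 The constraints

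Let $A$ run over $0,1,\dots,m$, and put $\eta^A=(\alpha,\nu_i)$. Introduce momenta $k_A$ of weight two and, leaving $s$ unconstrained for the moment, consider
$$
\Theta=\theta-\tfrac12s_{ij}\omega_{ij}+k_A\eta^A\qquad\text{on}\quad\mathfrak F\times\Lambda^2\mathbb C^m\times\mathbb C^{m+1}.\tag{2.3}
$$
From (1.1),
$$
\begin{aligned}
d\Theta={}&\beta\wedge(\theta-k_A\eta^A)+\pi_i\wedge(\theta^i-s_{ij}\nu_j)+Dk_A\wedge\eta^A-\tau\\
&-\tfrac12\left(ds_{ij}\wedge\omega_{ij}+s_{ij}\,\omega_{ik}\wedge\omega_{kj}\right),
\end{aligned}
$$
where $Dk_0=dk_0$, $Dk_j=dk_j+k_i\omega_{ij}$ and
$$
\tau=R(\cdot,\cdot,s)+k_0\,\nu_i\wedge\theta^i-k_iR(\cdot,\cdot,e_i,n).
$$
This form is symplectic, so the quotient by $\mathrm{SO}(m)$ is a Poisson manifold $Z$. The second line supplies the Lie–Poisson bracket of $s$, and fixes our sign convention for it. The relations of $\mathcal S$ cut out a Poisson subspace $Z_{\mathcal S}$.

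Define
$$
V_0=\nabla_P+k_0\nabla_n,\qquad V_u=N_u+\nabla_{su}+k_u\nabla_n .
$$
Direct substitution shows that the solution of $X_A\lrcorner\,d\Theta=-Dk_A$ is
$$
X_A=V_A+\tau(V_A,\nabla_n)\,\partial_\beta+\tau(V_A,\nabla_i)\,\partial_{\pi_i}+\tau(V_A,V_B)\,\partial_{k_B}.\tag{2.4}
$$

Now impose $G_0$-covariant constraints $k_A=\varphi_A$, where $\varphi=O(s^2)$ depends on the frame and on $s$. On the constraint surface their brackets can be computed with $\mathrm{SO}(m)$-covariant differentials, giving
$$
C_{AB}:=\{k_A-\varphi_A,k_B-\varphi_B\}=\tau(V_A,V_B)-X_A\varphi_B+X_B\varphi_A+\{\varphi_A,\varphi_B\}.\tag{2.5}
$$
A change $\Delta\varphi$ of order $k\geq2$ in $s$ changes $C$ by $-\delta\Delta\varphi+O(s^{k+1})$.

For any function $f$ on $\mathcal M$, choose
$$
\varphi_u=0,\qquad\varphi_0=\tfrac12R(s,s)+f|s|^2.\tag{2.6}
$$
Modulo $s^4$ and $s\wedge s$, we have
$$
\tau(V_u,V_v)=s(u,v)\big(R(s,s)+2\varphi_0\big),\qquad\tau(V_u,V_0)=R(su,P,s).
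$$
By (1.5), $X_u\varphi_0=R(su,P,s)+\nabla_{su}\varphi_0$ to the same order. The quadratic terms in (2.5) cancel, leaving
$$
C_{uv}=2s(u,v)\big(R(s,s)+f|s|^2\big),\qquad C_{u0}=-\nabla_{su}\varphi_0.\tag{2.7}
$$
So the constraints are first class to second order for every metric. The cubic remainder obeys $\delta C=0$ by the Jacobi identity.

### 2.3 Reduction

Whenever $C=0$ in $\mathcal S$, the Hamiltonian fields $Y_A$ of the constraints define an involutive distribution on the constraint space in $Z_{\mathcal S}$. At $s=0$ they reduce to the independent fields $\nabla_P$ and $N_u$.

Locally we can recombine them so that $Y_Ay^B=\delta_A^B$ for some functions $y^B$. They then commute, and their flows express the constraint space as a product of a leaf and a transversal. Since the leaves are contractible, the invariant functions descend to a thickening of $\mathbb A$ with graded ring $\mathcal S$. They carry the reduced Poisson bracket, so this is a spinning thickening.

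We write $\mathbb{PA}^{(2)}_{g,f}$ for the thickening given by (2.6), and $\mathbb{PA}^{\rm YM}\subset\mathbb{PA}^{(2)}_{g,f}$ for its subspace of type $\mathcal S^{\rm YM}$. From (2.4), the corresponding vector fields are
$$
Y_u=N_u+\nabla_{su}+O(s^2)(\partial_\beta,\partial_\pi),\qquad Y_0=\nabla_P+O(s)(\partial_\beta,\partial_\pi)+O(s^2).\tag{2.8}
$$

It remains to match this construction with the Lemma. Let $\lambda$ be a weight-one function of the frame and $s$, invariant under $\mathrm{SO}(m)$ and of top degree in $s$. Then $1+\{\lambda,\cdot\}$ is a Poisson automorphism of $Z_{\mathcal S}$ which shifts $\varphi$ by $\delta\lambda$. If $\delta\lambda=0$, it induces (2.2) on the reduced space.

Take a Stein cover $\{U_p\}$ of $\mathbb{PA}$. The difference of two second-order solutions equals $\delta\lambda_p$ over $U_p$, so their thickenings differ by the Čech cocycle $\lambda_p-\lambda_q$. Thus *their difference in $H^1(\mathbb{PA},S_2(-1))$ is represented by $\varphi'-\varphi$*.

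Similarly, writing $C=\delta\psi_p$ over $U_p$ gives local third-order solutions $\varphi+\psi_p$. On overlaps, $\psi_p-\psi_q=\delta\lambda_{pq}$ gives isomorphisms between them. These fail to glue by $\lambda_{pq}+\lambda_{qr}+\lambda_{rp}$, which is the Čech representative of $C$ up to sign. Thus *the obstruction in the Lemma is the class of (2.7)*. In particular, this class obstructs all third-order spinning thickenings, however they are constructed.

#### Exercise: *the Bianchi identity*

Use the second Bianchi identity to show that
$$N_u\nabla_{sv}R(s,s)-N_v\nabla_{su}R(s,s)=4s(u,v)\nabla_PR(s,s).$$
Deduce that the relative coefficient in (2.7) is the one required by $\delta C=0$.

## 3 Gauge Theory in Spinning Ambitwistor Space

When does the bundle $E$ of a connection $(\mathcal E,D)$ extend to $\mathbb{PA}^{\rm YM}$? In this section $g$ and $f$ are arbitrary. We write $F$ for the curvature of $D$ and $j_b=D^aF_{ab}$ for the current.

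### 3.1 A linear system

An extension of $E$ pulls back to a bundle on the projectivized constraint space, with a flat connection along the $Y_A$. That space is Stein, so the pulled-back bundle is isomorphic to the pullback of $\mathcal E$, compatibly with the identification at $s=0$. Conversely, a flat leafwise connection descends because the leaves are simply connected.

Extensions of $E$ are therefore the same as flat leafwise connections
$$
D+a,\qquad a=a_0\alpha+a_i\nu_i=O(s),
$$
modulo gauge transformations $1+O(s)$.

In $\mathcal S^{\rm YM}$, the product $s_{ij}s_{kl}$ is an algebraic curvature tensor with no Weyl part. Hence
$$
s_{ij}s_{kl}=\delta_{ik}t_{jl}-\delta_{il}t_{jk}-\delta_{jk}t_{il}+\delta_{jl}t_{ik},\tag{3.1}
$$
where the independent entries of the symmetric matrix $t$ form a basis of $S_2^{\rm YM}$. Consider
$$
a_0=-F(s)+t_{ij}(D_iF)(n,e_j),\qquad a_u=3F(n,tu).\tag{3.2}
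$$

By (1.1) and (2.8),
$$
d\alpha(Y_u,Y_v)=-2s(u,v),\qquad d\alpha(Y_u,Y_0)=O(s^2),\qquad d\nu_i(Y_A,Y_B)=O(s).
$$
Cubic terms vanish in $\mathcal S^{\rm YM}$, so the leafwise curvature $\mathbb F=F+Da+a\wedge a$ has components
$$
\begin{aligned}
\mathbb F_{uv}&=F(su,sv)+2s(u,v)F(s)+N_ua_v-N_va_u,\\
\mathbb F_{u0}&=F(su,P)+N_ua_0-(D_{su}F)(s)-D_Pa_u .
\end{aligned}\tag{3.3}
$$
The space-time curvature and the commutators $[a_A,a_B]$ have dropped out, because they first contribute at cubic order or higher.

For the first component, (1.5) and (3.1) give
$$
F(su,sv)+2s(u,v)F(s)=3s(u,v)F(s)=3F(u,tv)+3F(tu,v).
$$
By (1.2), $N_uF(n,tv)=-F(u,tv)+(u\cdot tv)F(n,P)$. Antisymmetrizing in $u$ and $v$ shows that $\mathbb F_{uv}=0$.

For the second component, the terms linear in $s$ cancel by (1.5). Put $w=tu$. The quadratic terms are
$$
\begin{aligned}
N_u\big(t_{ij}(D_iF)(n,e_j)\big)&=(D_PF)(n,w)+t_{ij}(D_iF)(e_j,u)+(D_wF)(n,P),\\
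-(D_{su}F)(s)&=-(D_iF)(e_i,w)-t_{ij}(D_iF)(e_j,u),\\
-D_Pa_u&=-3(D_PF)(n,w).
\end{aligned}
$$
The Bianchi identity reads $(D_wF)(n,P)=(D_PF)(n,w)-(D_nF)(P,w)$, so these terms sum to
$$
-(D_PF)(n,w)-(D_nF)(P,w)-(D_iF)(e_i,w).
$$
Since $g^{-1}=P\otimes n+n\otimes P+e_i\otimes e_i$, we have found
$$
\mathbb F_{uv}=0,\qquad\mathbb F_{u0}=-j(tu).\tag{3.4}
$$
The linear system $(D_{Y_A}+a_A)\Psi=0$ is therefore compatible precisely when $D$ solves the Yang–Mills equations.

### 3.2 The Yang–Mills correspondence

Equation (3.4) shows that every solution extends. For the converse we must rule out other choices of $a$. Let $d\geq6$ and suppose that $D+a'$ is flat.

The linear part of $a'-a$ is a cocycle. By (1.3) and the table, $H^1(\mathbb{PA},S_1(-1)\otimes\operatorname{End}E)=0$, so a gauge transformation removes it. Then $c=a'-a$ is quadratic, and flatness says $\delta c=-\mathbb F$.

In particular $N_uc_v-N_vc_u=0$. Since $\mathcal H^1(S_2^{\rm YM}(-2))=0$, a further gauge transformation sets $c_u=0$. The remaining equation is
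$$
N_uc_0=j(tu).
$$
Its $[2]$ component says that the first cochain in (1.4) is exact for $\xi=j$. This forces $j=0$. It then follows that $c_0=0$, because $\mathcal H^0(S_2^{\rm YM}(-1))=0$, so the extension is unique.

#### *Five dimensions*

For $d=5$, write $s_{ij}=\epsilon_{ijk}\sigma_k$. There is now a first-order ambiguity, labelled by a section $\Phi$ of $\operatorname{End}\mathcal E$:
$$
\Delta a_u=(\sigma\cdot u)\Phi,\qquad\Delta a_0=D_\sigma\Phi .
$$
Its contribution to $\mathbb F_{uv}$ is
$$
(\sigma\cdot v)D_{su}\Phi-(\sigma\cdot u)D_{sv}\Phi-2s(u,v)D_\sigma\Phi
=(u\times v)_i\,(\sigma^2\delta_{ij}-3\sigma_i\sigma_j)\,D_j\Phi .
$$
By the linearity test and weight counting, a primitive would be $D_n\Phi$ times an invariant element of $\mathbb C^3\otimes([2]\oplus[0])$. There is no such element, so flatness requires $D\Phi=0$, and hence $[F,\Phi]=0$.

The only remaining new term is in $\mathbb F_{u0}$, and equals $\Phi$ times an expression linear in the Riemann tensor. The Riemann tensor has no component of type $V$, so this term cannot alter the class of $\mathbb F_{u0}$ in $\mathcal H^1(S_2^{\rm YM}(-1))=V$. For each parallel $\Phi$, an extension therefore exists exactly when $j=0$, and it is unique as before.

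We have proved:

**Theorem 1.** *Let $(\mathcal M,g)$ be as in Section 1.1, with $d\geq5$. The ambitwistor bundle of a connection extends to $\mathbb{PA}^{\rm YM}$ if and only if $D^aF_{ab}=0$.*

*For $d\geq6$, this gives a bijection between $\mathrm{GL}(N,\mathbb C)$ Yang–Mills fields modulo gauge and isomorphism classes of rank-$N$ bundles on $\mathbb{PA}^{\rm YM}$ which are trivial on every $Q_x$. For $d=5$, the extensions of a given solution are labelled by its parallel endomorphisms.*

### 3.3 How much thickening is needed?

Could a simpler thickening have worked? The obstruction to extending $E$ through one order, with graded piece $\mathcal N$, lies in $H^2(\mathbb{PA},\mathcal N\otimes\operatorname{End}E)$ [17]. For $d\geq5$, both $H^1(Q_x,\mathcal O(k))$ and $H^2(Q_x,\mathcal O(k))$ vanish for all $k$. By (1.3), *every* gauge field then extends to any thickening whose graded pieces are sums of the line bundles $\mathcal O(k)$. This covers all neighbourhoods of $P^2=0$ in the space of geodesics.

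First order in spin is also insufficient, since (3.4) vanishes to that order.

On the other hand, for $d\geq6$ the full $\mathbb{PA}^{(2)}_{g,f}$ is too large. Extending to it would require $s(u,v)F(s)$ to be exact with values in $S_2$. A primitive would be bilinear in $F(n,e_i)$ and $u$, so it would have no $[2,2]$ part. Then $F(s)$ would vanish for all totally null $s$ in all frames, which forces $F=0$.

#### Exercise: *four dimensions*

For $d=4$, (3.1) holds with $t_{ij}=t\,\delta_{ij}$. Show that replacing $a_0$ by $a_0-t\,j(n)$ removes (3.4). This agrees with the fact that the obstruction in [2] appears only at third order.

## 4 Gravity in Spinning Ambitwistor Space

We now fix only the conformal class and ask which thickenings it admits. Second order will select a scale, and third order will impose the field equations on that scale.

### 4.1 Conformal scales

Use $\mathbb{PA}^{(2)}_{g,0}$ as the origin of the torsor in the Lemma. By (1.3) and the table, there is an exact sequence
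$$
0\to\mathcal O(\mathcal M)\to H^1(\mathbb{PA},S_2(-1))\to\Omega^1(\mathcal M).\tag{4.1}
$$
The first map sends $f$ to the cochain $c_u=0$, $c_0=f|s|^2$, which is the freedom already present in (2.6). The second sends a cocycle with $c_u=-\Upsilon(Tu)$ to $\Upsilon$, where $T$ is the trace-free part of $s^2$.

For such a cocycle, $(\nabla_P\Upsilon)(Tu)=-N_uc_0$ is exact. But (1.2) gives
$$
2(\nabla_P\Upsilon)(Tu)=N_u\big(T_{ij}\nabla_i\Upsilon_j\big)+d\Upsilon(P,Tu),
$$
so (1.4) forces $d\Upsilon=0$. Thus $\Upsilon=d\chi$, with $\chi$ unique up to a constant.

We claim that this $\Upsilon$ is realized by the metric $\hat g=e^{2\chi}g$. Identify the two frame bundles by $(\hat P,\hat n,\hat e_i)=(e^{-2\chi}P,n,e^{-\chi}e_i)$. The change in the Levi-Civita connection gives
$$
\hat\theta=\theta,\quad\hat\alpha=e^{2\chi}\alpha,\quad\hat\omega_{ij}=\omega_{ij}+\Upsilon_i\theta^j-\Upsilon_j\theta^i,\quad\hat\nu_i=e^\chi\big(\nu_i+\Upsilon_i\alpha-\Upsilon(n)\theta^i\big).
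$$
Put $w_i=s_{ij}\Upsilon_j-e^\chi\Upsilon(n)\hat k_i$, and pass to the $g$-frame
$$
P'=P+w-\tfrac12w^2n,\qquad n'=n,\qquad e_i'=e_i-w_in .
$$
Its coframe has $\alpha'=\alpha$, $\nu_i'=\nu_i$ and
$$
\theta'=\theta+w_i\theta^i-\tfrac12w^2\alpha,\qquad\omega'_{ij}=\omega_{ij}+w_i\nu_j-w_j\nu_i .
$$
It follows that the potential (2.3) for $\hat g$ equals the potential for $g$ in the primed frame, with
$$
k_i=e^\chi\hat k_i-(sw)_i,\qquad k_0=e^{2\chi}\hat k_0+e^\chi\hat k_i\Upsilon_i+\tfrac12w^2 .
$$

This is an equivariant symplectomorphism near $s=k=0$, and it preserves $s$. It takes the constraints (2.6) for $\hat g$ to constraints for $g$ with $\varphi_u=-\Upsilon(s^2u)$. The trace part of this cochain is exact, since $\Upsilon(u)=-N_u\Upsilon(n)$. So $\mathbb{PA}^{(2)}_{\hat g,0}$ maps to $d\chi$ in (4.1), as claimed.

Consequently, *every thickening of type $\mathcal S^{(2)}$ is isomorphic to some $\mathbb{PA}^{(2)}_{\hat g,f}$. The metric $\hat g$ is unique up to a constant factor, and $f$ is unique once $\hat g$ is chosen.*

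### 4.2 The Einstein correspondence

Dropping the hat, we must decide when the class of (2.7) vanishes in $H^2(\mathbb{PA},S_3(-2))$. Decompose the curvature as
$$
R(s,s)+f|s|^2=W(s,s)+K_{ij}(s^2)_{ij}+(f-f_g)|s|^2.\tag{4.2}
$$
Here $W$ is the Weyl tensor, $K$ is a non-zero constant multiple of the trace-free Ricci tensor, and $f_g$ is a constant multiple of the scalar curvature.

#### *Necessity*

If the class vanishes, then $C_{uv}$ is exact on each fibre. The three terms of (4.2) belong to inequivalent $\mathrm{SO}(d)$ representations, so their contributions are separately exact.

For the scalar term, the linearity test requires a primitive independent of the frame. Its coboundary is zero, while $s(u,v)|s|^2\neq0$ in $S_3$. Hence $f=f_g$.

For the Ricci term, a primitive $\psi_u$ is cubic in $s$ and has weight two. It must therefore be bilinear in $u$ and the weight $-1$ components $K(n,e_i)$. Since $\mathbb C^m\otimes\mathbb C^m$ does not contain $[3,1]$, the primitive takes values in $[1,1]\subset S_3$. This summand consists of multiples of $|s|^2$.

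It follows that $s(u,v)K_{ij}(s^2)_{ij}$ is a multiple of $|s|^2$ in $S_3$. Both expressions lie in the complement of $[3,3]$, so the equality holds as an identity of polynomials in a simple bivector.

Evaluate it at $s=a\wedge b$, with $a\neq0$, $a^2=a\cdot b=0$ and $b^2=1$. Then $|s|^2=0$ and $s^2=-a\otimes a$, so $K(a,a)=0$. Since $m\geq3$, every non-zero null vector occurs as such an $a$ in some frame. A trace-free quadratic form which vanishes on the null cone is zero, so $g$ is Einstein.

#### *Sufficiency*

Let $g$ be Einstein and $f=f_g$, which is then constant. Equation (2.7) becomes
$$
C_{uv}=2s(u,v)W(s,s),\qquad C_{u0}=-\tfrac12(\nabla_{su}W)(s,s).
$$
The Weyl representation does not occur in $\mathcal H^2(S_3(-2))$. Therefore $C_{uv}=N_u\psi_v-N_v\psi_u$ for some $\psi_u$ linear in $W$.

With $\psi_0=0$, the cocycle $C-\delta\psi$ has only a $(u,0)$ component, which is linear in $\nabla W$. By (1.3), it suffices to show that its class in $\mathcal H^1(S_3(-1))$ vanishes. For $d\geq6$ this bundle is zero. For $d=5$ it is $(2,0)\oplus(0,0)$, whereas $\nabla W$ lies in
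$$
(1,0)\otimes(2,2)=(3,2)\oplus(2,2)\oplus(2,1).
$$
The class vanishes in both cases.

So $\mathbb{PA}^{(2)}_{g,f}$ extends to third order exactly when $g$ is Einstein and $f=f_g$. The extension is unique by Section 2.1. Together with the classification in Section 4.1, this proves:

**Theorem 2.** *Let $\mathcal M$ be as in Section 1.1, with $d\geq5$ and conformal class $[g]$. There is a bijection*
$$
\frac{\{\text{Einstein metrics in }[g]\}}{\text{constant rescalings}}\ \longleftrightarrow\ \frac{\{\text{spinning thickenings of }\mathbb A\text{ of type }\mathcal S^{(3)}\}}{\text{isomorphism}} .
$$
*In particular, such a thickening exists if and only if $[g]$ is conformally Einstein.*

The argument never inverts the Weyl tensor, so it includes plane waves and conformally flat space-times. The two theorems also fit together. An Einstein metric is a third-order thickening, and the Yang–Mills fields on that background are described by bundles on its subspace $\mathbb{PA}^{\rm YM}$. We have not treated the back-reaction of the gauge field, and the screen bundle remains part of the input alongside the contact structure.

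#### Exercise: *keeping all cubic terms*

For $d\geq6$, restore the summand $[3,3]$ of $S_3$. Apply the linearity test to $s(u,v)W(s,s)$ and show that a third-order thickening now forces constant curvature.
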